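\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\newcommand{\vars}{\mathit{vars}}
\newcommand{\pars}{\mathit{pars}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\ran}{\mathit{ran}}
\newcommand{\fits}{\mathrel{:\leq}}
\newcommand{\ty}[1]{\mathtt{#1}}

\title{A Short Proof of Subject Reduction\\
for Moded Logic Programs with Subtyping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of Smaus, Fages and Deransart that, in a type
system with parametric polymorphism and subtyping, moded resolution
preserves {\em nicely typed} queries. The original proof rests on an
algorithm for solving type inequalities and on a separate persistence
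result for modes. Here we give a proof that needs neither. The idea is
to write a clause as a sequence of terms and patterns, so that a
resolution step amounts to cancelling a term against a pattern, twice.
We also make explicit the freshness of the parameters introduced by
principal typings, without which the statement is false.

\medskip\noindent
{\bf Key-words:} typed logic programs, modes, subtyping, principal
typings, subject reduction
\end{abstract}

\section{Introduction}\label{intro-sec}

A prescriptive type system rejects certain programs before they are
run. For the check to say anything about execution, one needs
{\em subject reduction}: a resolution step must lead from an accepted
query to an accepted query. Parametric polymorphism is compatible with
this property~\cite{MO84,HT92}. Subtyping in general is not, since
unification can bind a variable to a term whose type is too large.

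\begin{example}\label{half-ex}
Let $\ty{Int}\leq\ty{Real}$, and declare $\ty{Half}$ with type
$(\ty{Int},\ty{Real})$ and $\ty{Even}$ with type $\ty{Int}$. The query
$\ty{Half}(3,x),\ \ty{Even}(x)$ is well-typed with $x:\ty{Int}$.
Resolving it with the fact $\ty{Half}(3,1.5)$ gives the ill-typed query
$\ty{Even}(1.5)$.
\end{example}

Smaus, Fages and Deransart~\cite{SFD00} exclude such queries by means
of modes. Unification has to proceed by two matchings, one for the
inputs and one for the outputs. A term that receives data has to be
linear, and its variables must have {\em principal} types, that is, the
most general ones their positions allow. In the example this forces
$x:\ty{Real}$, and the query is rejected. Clauses and queries meeting
these conditions are {\em nicely typed}, and the main theorem
of~\cite{SFD00} (Theorem~15 there) says that moded resolution preserves
this property.

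The delicate point is that a principal typing must remain principal
when a polymorphic clause is instantiated. In~\cite{SFD00}, this is
obtained from an algorithm for left-linear acyclic systems of type
inequalities. The algorithm is shown to terminate and to be correct,
using the theory of maximal supertypes, and its runs are then
instantiated. The theorem further relies on ordered substitutions, and
on a result of Apt and Luitjes~\cite{AL95} for the mode conditions.

The contribution of this paper is a self-contained proof based on two
observations. First, the stability of principal typings follows from
one induction on terms, in which nothing is solved. Second, if the
arguments of a clause are listed in the order of the dataflow, then
both matchings are instances of one operation, and a single lemma shows
that it preserves the mode and the type conditions together.

One point of the statement needs care. When subtyping forgets a
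parameter, as in $\ty{List}(u)\leq\ty{Anylist}$, a principal typing may
introduce parameters of its own. In~\cite{SFD00} these come from fresh
copies of declared types, but the definition of ``nicely typed'' does
not record that they are fresh. Read without this convention, the
theorem is false (Ex.~\ref{escape-ex}). We therefore state the
convention, as condition~(F) of Def.~\ref{nicely-typed-def}, and prove
that it is preserved too. It is vacuous if no parameter can be
forgotten. In all other respects we keep the generality
of~\cite{SFD00}, including subtyping between constructors of different
arities and an arbitrary selection rule.

The use of modes for subject reduction goes back to Dietrich and
Hagl~\cite{DH88}, and the type system is that of Fages and
Paltrinieri~\cite{FP97}. Among later works, Fages and
Coquery~\cite{FC01} prove subject reduction for execution models that
accumulate constraints or keep types at runtime, and Deransart and
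Smaus~\cite{DS01} treat systems without subtyping. Neither result
covers the present theorem, and we know of no proof of it other than
the original one. Two of our ideas are borrowed. Reading a moded clause
as an alternation of terms and patterns is familiar from translations
into rewrite systems~\cite{GW92}. Condition~(F), and the way a match
instantiates the fresh parameters, follow the elimination of
existential types~\cite{MP88,LO92}.

Section~\ref{type-system-sec} recalls the type system. In
Sec.~\ref{principal-sec}, we show that principality is stable under
instantiation. Section~\ref{chain-sec} contains the lemma on matching,
and Sec.~\ref{nicely-typed-sec} derives the theorem from it.

\section{The Type System}\label{type-system-sec}

We use the standard notions of logic programming~\cite{A97}. A clause
is always renamed apart from the query it is resolved with. A vector of
terms is {\bf linear} if no variable occurs in it twice. Notions
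defined for terms and types apply to vectors componentwise.

\subsection{Type expressions}

{\bf Types} are the terms built from {\bf constructors} $K/m$ and
infinitely many {\bf parameters}. We write $\pars(o)$ and $\vars(o)$
for the parameters and the variables of an object $o$. A {\bf type
substitution} $\Theta$ maps parameters to types and moves only finitely
many of them.\footnote{In~\cite{SFD00}, type substitutions are also
asked to be idempotent, although they are composed freely. We omit this
requirement, which can be restored by renaming parameters apart.} These
form $\dom(\Theta)$, and the parameters of their images form
$\ran(\Theta)$. We say that $\Theta$ {\bf avoids} a set $L$ of
parameters if $L$ meets neither $\dom(\Theta)$ nor $\ran(\Theta)$.

The constructors are partially ordered. Each pair $K/m\leq K'/m'$ comes
with an injection $\iota_{K,K'}:\{1,\dots,m'\}\to\{1,\dots,m\}$, and
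$\iota_{K,K''}=\iota_{K,K'}\circ\iota_{K',K''}$ for
$K\leq K'\leq K''$. {\bf Subtyping} is the least relation such that
$u\leq u$ for all parameters $u$, and
\[
K(\sigma_1,\dots,\sigma_m)\leq K'(\tau_1,\dots,\tau_{m'})
\quad\text{if $K\leq K'$ and
$\sigma_{\iota_{K,K'}(j)}\leq\tau_j$ for all $j$.}
\]

\begin{propo}\label{order-prop}
\mbox{}
\begin{enumerate}
\item[(a)] Subtyping is reflexive and transitive, and $\sigma\leq\tau$
implies $\sigma\Theta\leq\tau\Theta$.
\item[(b)] A parameter is comparable only with itself, and
$\sigma\leq\tau$ implies $\pars(\tau)\subseteq\pars(\sigma)$.
\item[(c)] $\tau\Theta\leq\tau\Theta'$ if and only if
$u\Theta\leq u\Theta'$ for all $u\in\pars(\tau)$.
\end{enumerate}
\end{propo}
\begin{proof}
The map $\iota_{K,K}$ is injective and idempotent, hence the identity.
Each claim now follows by structural induction, using the composition
law for transitivity.
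\end{proof}

\subsection{Typed programs}

Each function symbol $f$ has a declared type
$\tau_1,\dots,\tau_n\to\tau$. The result type $\tau$ is {\bf flat},
i.e.\ a constructor applied to distinct parameters, and it contains all
parameters of $\tau_1,\dots,\tau_n$ ({\bf transparency}). Each
predicate has a declared vector of argument types. The parameters of a
declared type may be renamed at each use.

For an instance $\alpha=\tau\Theta$ of the result type of $f$, put
$f_i(\alpha)=\tau_i\Theta$. This is well-defined by transparency, and
for any two such instances $\alpha,\beta$, Prop.~\ref{order-prop}(c)
gives
\begin{equation}\label{arg-eq}
f_i(\alpha\Theta')=f_i(\alpha)\Theta',
\qquad
\alpha\leq\beta\ \Longrightarrow\ f_i(\alpha)\leq f_i(\beta).
\end{equation}

A {\bf variable typing} $U$ assigns types to finitely many variables.
We write $U\vdash t\fits\sigma$ if $U\vdash t:\alpha$ for some
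$\alpha\leq\sigma$. The rules for terms are
\[
U\vdash x:U(x)
\qquad\qquad
\frac{U\vdash t_i\fits f_i(\alpha)\quad(1\leq i\leq n)}
     {U\vdash f(t_1,\dots,t_n):\alpha}
\]
where $\alpha$ is any instance of the result type of $f$. An atom
$p(\bar t)$ is {\bf typed at} $\bar\sigma$ if
$U\vdash\bar t\fits\bar\sigma$. A query is {\bf well-typed} under $U$
if each atom is typed at an instance of its declared type. For a
clause, the body must be well-typed and the head must be typed at its
declared type itself.

\section{Principal Typings and Instantiation}\label{principal-sec}

\subsection{Annotated Terms}

It is convenient to write a typing derivation on the term itself.

\begin{defi}
An {\bf annotation} $A$ of a term gives each position a type, its
{\bf label}, subject to one condition: if a function symbol $f$ has
label $\alpha$, then $\alpha$ is an instance of the result type of $f$,
and the label of the $i$th argument is $\leq f_i(\alpha)$.

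$A$ {\bf fits} $\sigma$ if its root label is $\leq\sigma$, and
{\bf agrees with} $U$ if every occurrence of a variable $x$ has label
$U(x)$. For annotations of the same term, $A\leq B$ is meant position
by position.
\end{defi}

\begin{propo}\label{annot-prop}
\mbox{}
\begin{enumerate}
\item[(a)] $U\vdash t\fits\sigma$ if and only if some annotation of $t$
agrees with $U$ and fits $\sigma$.
\item[(b)] If $A$ fits $\sigma$, then $A\Theta$ is an annotation that
fits $\sigma\Theta$.
\item[(c)] If $A$ fits $\sigma$, and a variable occurrence with label
$\beta$ is replaced by an annotated term fitting $\beta$, then the
result is an annotation that fits $\sigma$.
\end{enumerate}
\end{propo}
\begin{proof}
Part (a) unfolds the typing rules, (b) follows from (\ref{arg-eq}) and
Prop.~\ref{order-prop}(a), and (c) from transitivity.
\end{proof}

\subsection{Principal Variable Typings}

\begin{defi}\label{principal-def}
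An annotation $P$ of $\bar t$ is {\bf principal for} $\bar\sigma$ if it
fits $\bar\sigma$ and, for every annotation $A$ of $\bar t$ fitting
$\bar\sigma$, we have $A\leq P\Xi$ for some $\Xi$ that fixes
$\pars(\bar\sigma)$. Its {\bf local parameters} are those in
$\pars(P)\setminus\pars(\bar\sigma)$.
\end{defi}

\begin{example}\label{list-ex}
From now on, the examples use the constructors $\ty{Int}$,
$\ty{String}$, $\ty{List}/1$ and $\ty{Anylist}/0$, related only by
$\ty{List}\leq\ty{Anylist}$. In $[x]=\ty{Cons}(x,\ty{Nil})$, label $x$
with a parameter $u$ and both function symbols with $\ty{List}(u)$.
This annotation $P$ is principal for $\ty{Anylist}$, since any
annotation $A$ has a root label $\ty{List}(\alpha)$, and then
$A\leq P\{u/\alpha\}$. The parameter $u$ is local.
\end{example}

We check that this is the notion of~\cite[Defs.~5 and~8]{SFD00}. There,
a linear $\bar t$ and a type vector $\bar\sigma$ determine one
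inequality for each position. Its left side is the result type of the
function symbol in that position, with fresh parameters, or a fresh
parameter $u^x$ if the position holds the variable $x$. Its right side
is the corresponding argument type of the symbol above, or, at a root,
the component of $\bar\sigma$. A solution must fix $\pars(\bar\sigma)$.
A solution $\Theta$ is principal if for each solution $\tilde\Theta$
there is a $\Xi$ such that $\rho\tilde\Theta\leq\rho\Theta\Xi$ for all
sides $\rho$ of all the inequalities. Finally, $U$ is {\bf principal
for $\bar t$ and $\bar\sigma$} if, for some principal solution
$\Theta$, we have $U(x)=u^x\Theta$ for all $x\in\vars(\bar t)$.

\begin{propo}\label{same-prop}
For linear $\bar t$, a variable typing is principal for $\bar t$ and
$\bar\sigma$ if and only if some annotation of $\bar t$ that is
principal for $\bar\sigma$ agrees with it.
\end{propo}
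\begin{proof}
Under a solution, the left sides form an annotation fitting
$\bar\sigma$. Every such annotation arises in this way, as no parameter
occurs twice in the left sides. Let $P$ and $A$ come from $\Theta$ and
$\tilde\Theta$. On the left sides, the required comparison reads
$A\leq P\Xi$. On $\bar\sigma$ it reads $\bar\sigma\leq\bar\sigma\Xi$,
which by Prop.~\ref{order-prop}(b,c) says that $\Xi$ fixes
$\pars(\bar\sigma)$. On the other right sides, it follows from
$A\leq P\Xi$ by (\ref{arg-eq}).
\end{proof}

\subsection{Instantiating a Principal Annotation}

Principality speaks only of annotations that fit $\bar\sigma$. To deal
with an annotation that fits an {\em instance} of $\bar\sigma$, we lift
it back. We push $\bar\sigma$ down the term, and keep the given labels
wherever $\bar\sigma$ has nothing to say. This could fail only if a
parameter of $\bar\sigma$ arrived at a function symbol, and then no
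annotation would fit $\bar\sigma$ at all.

\begin{lemma}[Lifting]\label{lift-lemma}
Let $R=\pars(\bar\sigma)$ and $\dom(\Theta)\subseteq R$, and suppose
that some annotation of $\bar t$ fits $\bar\sigma$. If an annotation
$A$ of $\bar t$ fits $\bar\sigma\Theta$ and contains no parameter of
$R$, then $A\leq A'\Theta$ for some annotation $A'$ fitting
$\bar\sigma$.
\end{lemma}
\begin{proof}
Call an object {\em free} if it contains no parameter of $R$, so that
$\Theta$ leaves it unchanged. Let $\lhd$ be the least relation on types
such that
\begin{enumerate}
\item[(i)] $\rho\lhd\rho'$ if $\rho$ is free,
\item[(ii)] $u\lhd u$ for every parameter $u$,
\item[(iii)] $K(\rho_1,\dots,\rho_m)\lhd K(\rho'_1,\dots,\rho'_m)$ if
$\rho_j\lhd\rho'_j$ for all $j$.
\end{enumerate}
As $\lhd$ is reflexive, the lemma follows by applying the next claim to
each component.
\begin{quote}
Let $A$ and $B$ be annotations of a term $t$, with $A$ free. If
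$\rho\lhd\rho'$, $A$ fits $\rho\Theta$ and $B$ fits $\rho'$, then
$A\leq A'\Theta$ for some annotation $A'$ fitting $\rho$.
\end{quote}
We use induction on $t$. If $t$ is a variable, label it $\rho$. Now let
$t=f(t_1,\dots,t_n)$, and let $\alpha$ and $\beta$ be the root labels
of $A$ and $B$. They have the same top constructor $K$. If
$\rho\lhd\rho'$ holds by (i), take $A'=A$. It cannot hold by (ii),
since $\beta$ is not below a parameter.

So let $\rho=K'(\rho_1,\dots,\rho_m)$ and
$\rho'=K'(\rho'_1,\dots,\rho'_m)$ with $\rho_j\lhd\rho'_j$; then
$K\leq K'$. Obtain $\hat\alpha$ from $\alpha$ by overwriting argument
number $\iota_{K,K'}(j)$ with $\rho_j$, for each $j$. Obtain
$\hat\beta$ from $\beta$ in the same way, using $\rho'_j$. Since
$\alpha\leq\rho\Theta$, $\beta\leq\rho'$, and the arguments kept from
$\alpha$ are free, we have
\[
\hat\alpha\leq\rho,\qquad
\alpha\leq\hat\alpha\Theta,\qquad
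\beta\leq\hat\beta.
\]
Corresponding arguments of $\hat\alpha$ and $\hat\beta$ are related by
$\lhd$ (the kept ones by (i)), so
$f_i(\hat\alpha)\lhd f_i(\hat\beta)$ by (iii). By (\ref{arg-eq}), the
$i$th subtrees $A_i$ and $B_i$ fit $f_i(\hat\alpha)\Theta$ and
$f_i(\hat\beta)$, respectively. The inductive hypothesis gives $A'_i$
fitting $f_i(\hat\alpha)$ with $A_i\leq A'_i\Theta$. Let $A'$ have root
label $\hat\alpha$ and subtrees $A'_i$.
\end{proof}

\begin{lemma}[Instantiation]\label{inst-lemma}
Let $P$ be principal for $\bar\sigma$, with set $L$ of local
parameters. If $\Theta$ avoids $L$, then $P\Theta$ is principal for
$\bar\sigma\Theta$, and its set of local parameters is again $L$.
\end{lemma}
\begin{proof}
$P\Theta$ fits $\bar\sigma\Theta$, and since $\Theta$ avoids $L$, its
parameters outside $\bar\sigma\Theta$ are exactly those of $L$. Let
$R=\pars(\bar\sigma)$, and let $A$ be any annotation of the same vector
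fitting $\bar\sigma\Theta$. Choose a renaming $\pi$ such that $A\pi$
contains no parameter of $R$, and let $\Psi$ be the restriction of
$\Theta\pi$ to $R$. Then $A\pi$ fits $\bar\sigma\Psi$. By
Lemma~\ref{lift-lemma} and the principality of $P$,
\[
A\pi\ \leq\ A'\Psi\ \leq\ P\Xi\Psi
\]
for some $A'$ and some $\Xi$ fixing $R$. Thus $A\leq P\Gamma$, where
$\Gamma=\Xi\Psi\pi^{-1}$ coincides with $\Theta$ on $R$. The
restriction $\Gamma_L$ of $\Gamma$ to $L$ fixes
$\pars(\bar\sigma\Theta)$, and $\Theta\Gamma_L$ coincides with $\Gamma$
on $R\cup L$. Hence $A\leq(P\Theta)\Gamma_L$.
\end{proof}

\section{Matching a Term against a Pattern}\label{chain-sec}

We now arrange annotated terms in the order in which data flows through
them. The invariant is that whatever a pattern introduces, variable or
parameter, has not appeared before.

\begin{defi}\label{chain-def}
An {\bf entry} $A:\bar\rho$ is an annotated term vector $A$ together
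with a type vector $\bar\rho$ that it fits. A {\bf chain} is a finite
sequence of entries, some of them marked as {\bf patterns}, in which
all occurrences of a variable have the same label.

A chain is {\bf nice} if for each pattern $P:\bar\rho$, the term vector
is linear, $P$ is principal for $\bar\rho$, and no variable or local
parameter of $P$ occurs in an earlier entry.
\end{defi}

A substitution $\theta$ is a {\bf matcher} of $\bar t$ to $\bar s$ if
$\bar t\theta=\bar s$ and $\dom(\theta)\subseteq\vars(\bar t)$.

\begin{lemma}[Cancellation]\label{cancel-lemma}
Let $X,\ S:\bar\rho,\ P:\bar\rho,\ Y$ be a nice chain, where $X$ and
$Y$ are sequences of entries and $P:\bar\rho$ is a pattern. Let
$\bar s$ and $\bar t$ be the term vectors of $S$ and $P$, and $\theta$
a matcher of $\bar t$ to $\bar s$. Then there is a type substitution
$\Xi$ such that $X,Y$, with $\theta$ applied to the term vectors and
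$\Xi$ to the type vectors, can be annotated so as to be a nice chain
with the same marks.
\end{lemma}
\begin{proof}
The labels of $S$ in the positions of $\bar t$ form an annotation $S_0$
of $\bar t$ fitting $\bar\rho$. So $S_0\leq P\Xi$ for some $\Xi$, which
we may take to move only local parameters of $P$. By
Prop.~\ref{order-prop}(b), $\ran(\Xi)\subseteq\pars(S)$. Since the
chain is nice, neither $\theta$ nor $\Xi$ affects $X$ or $S$.

Apply $\Xi$ to the whole chain. Then, in $Y\Xi$, replace each
occurrence of each $x\in\vars(\bar t)$ by the annotated subterm that
$S$ has in the position of $x$ in $\bar t$. This subterm is $x\theta$,
and it fits the label of $x$ because $S_0\leq P\Xi$. Call the result
$Y'$. By Prop.~\ref{annot-prop}(b,c), $X,Y'$ is a chain, and it has the
required term and type vectors.

The patterns of $X$ are unchanged. Every variable or parameter that we
have substituted for, or inserted, occurs in $S$ or $P$. It is
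therefore not a variable or local parameter of any pattern of $Y$. So
such a pattern keeps its term vector, and by Lemma~\ref{inst-lemma} it
stays principal with the same local parameters. For the same reason,
its variables and local parameters still occur in no earlier entry.
\end{proof}

\section{Nicely Typed Programs}\label{nicely-typed-sec}

Each predicate has a fixed {\bf mode}, which divides its argument
positions into inputs and outputs. In $p(\bar s,\bar t)$, the first
vector holds the inputs and the second the outputs.

\begin{defi}\label{moded-def}
The equation between a selected atom $p(\bar s,\bar t)$ and a clause
head $p(\bar w,\bar v)$ is {\bf solvable by moded unification} if there
is a matcher $\theta_1$ of $\bar w$ to $\bar s$, the vectors
$\bar t\theta_1$ and $\bar v\theta_1$ share no variable, and there is a
matcher $\theta_2$ of $\bar t\theta_1$ to
$\bar v\theta_1$.\footnote{As in the proof in~\cite{SFD00}, the
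matchers are minimal, i.e.\ they bind only variables of the vector
being matched.} A derivation is {\bf moded} if all its steps are of
this kind.
\end{defi}

A matcher $\theta$ between vectors without common variables is a
unifier, and $\theta\eta=\eta$ for every unifier $\eta$. Applying this
twice shows that $\theta_1\theta_2$ is an MGU of the two atoms.

Given a clause
$C=p(\bar t_0,\bar s_{n+1})\leftarrow
p_1(\bar s_1,\bar t_1),\dots,p_n(\bar s_n,\bar t_n)$,
we list its vectors as
\begin{equation}\label{list-eq}
\bar t_0,\ \bar s_1,\ \bar t_1,\ \dots,\ \bar s_n,\ \bar t_n,\
\bar s_{n+1}.
\end{equation}

\begin{defi}\label{nicely-typed-def}
$C$ is {\bf nicely typed} if there are a variable typing $U$ and type
vectors $\bar\sigma_i$ for the $\bar s_i$ and $\bar\tau_i$ for the
$\bar t_i$ such that the following hold.
\begin{enumerate}
\item[(M)] Each $\bar t_i$ is linear and shares no variable with an
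earlier vector in (\ref{list-eq}).
\item[(T)] Under $U$, the head is typed at its declared type
$(\bar\tau_0,\bar\sigma_{n+1})$, and the $i$th body atom at an instance
$(\bar\sigma_i,\bar\tau_i)$ of its declared type. Moreover, $U$ is
principal for $\bar t_i$ and $\bar\tau_i$, for $0\leq i\leq n$.
\item[(F)] A parameter that occurs in the type of a variable of
$\bar t_i$, but not in $\bar\tau_i$, is fresh: it occurs neither in the
declared type of the head, nor in the type vector of an earlier vector
in (\ref{list-eq}), nor in the type of a variable of such a vector.
\end{enumerate}
A query $Q$ is nicely typed if the clause $\ty{Go}\leftarrow Q$ is,
where $\ty{Go}$ has no arguments. A program is nicely typed if each of
its clauses is.
\end{defi}

Condition (M) says exactly that $C$ is nicely moded and has an
input-linear head, so (M) and (T) make up
\cite[Def.~11]{SFD00}. Condition (F) is the freshness convention
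announced in the introduction. It holds whenever the principal typings
are formed in the order (\ref{list-eq}), each with local parameters not
used so far. These parameters may occur freely further to the right.

If comparable constructors always have the same arity, (F) is vacuous.
For then comparable types have the same parameters, so by transparency,
an annotation fitting $\bar\tau_i$ contains only parameters of
$\bar\tau_i$. In general, however, (M) and (T) alone do not even keep
queries well-typed.

\begin{example}\label{escape-ex}
Let $\ty{First}$ have declared type $(\ty{Anylist},u)$, with the first
argument input and the second output, and let $\ty{Print}$ have one
input of type $\ty{String}$. By Ex.~\ref{list-ex}, the fact
$\ty{First}([x],x)$ satisfies (M) and (T) with
$x:u$.\footnote{This does not depend on our treatment of idempotence.
In Ex.~\ref{list-ex} one may replace $\alpha$ by its greatest
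supertype, which is a constant or a parameter.} So does the query, with
$y:\ty{String}$, in the moded step
\[
\ty{First}([1],y),\ \ty{Print}(y)\ \leadsto\ \ty{Print}(1).
\]
The resolvent is ill-typed. Here a local parameter occurs in the
declared type of the head.

Clashes with earlier vectors are just as harmful. Let $\ty{Gen}$ have
one output of type $\ty{Anylist}$, and let equality, of type $(u,u)$,
have two inputs. The query $\ty{Gen}([x]),\ \ty{Gen}([y]),\ x=y$
satisfies (M) and (T) with $x:u$ and $y:u$. The facts $\ty{Gen}([1])$
and $\ty{Gen}([\texttt{"a"}])$ reduce it to the ill-typed
$1=\texttt{"a"}$.
\end{example}

\begin{propo}\label{chain-prop}
$C$ is nicely typed if and only if (\ref{list-eq}) can be made into a
nice chain such that the patterns are the $\bar t_i$, the type vectors
form the declared type of the head and instances of the declared types
of the body atoms, and no local parameter of a pattern occurs in the
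declared type of the head.
\end{propo}
\begin{proof}
Given the chain, read $U$ off the labels and use
Props.~\ref{annot-prop}(a) and~\ref{same-prop}. Conversely, these
propositions provide annotations that agree with $U$ and are principal
for the patterns. In each entry, take the parameters that occur neither
in the type vector nor in the label of a variable, and rename them so
that they occur nowhere else. This affects neither fitting, nor
agreement with $U$, nor principality. The remaining requirements are
now (M) and (F).
\end{proof}

We come to the theorem.

\begin{theorem}[Subject reduction]\label{main-thm}
Let $Q'$ be a resolvent of a nicely typed query $Q$ and a nicely typed
clause $C$, where the equation between the selected atom and the head
is solvable by moded unification. Then $Q'$ is nicely typed.
\end{theorem}
\begin{proof}
Use the notation of Def.~\ref{moded-def}, and let
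$(\bar\sigma,\bar\tau)$ be the declared type of $p$. By
Prop.~\ref{chain-prop}, $Q$ and $C$ have nice chains
\[
X,\ \ S:\bar\sigma\Theta,\ \ T:\bar\tau\Theta,\ \ Y
\qquad\text{and}\qquad
W:\bar\sigma,\ \ Z,\ \ V:\bar\tau,
\]
where $S,T,W,V$ annotate $\bar s,\bar t,\bar w,\bar v$, and
$\dom(\Theta)\subseteq\pars(\bar\sigma,\bar\tau)$. (We omit the two
empty entries for $\ty{Go}$.) After renaming, the two chains share no
variable and no parameter. Apply $\Theta$ to the second chain and
insert it into the first:
\[
X,\ \
\underbrace{S:\bar\sigma\Theta,\ \ W\Theta:\bar\sigma\Theta}_{\theta_1},\ \
Z\Theta,\ \
\underbrace{V\Theta:\bar\tau\Theta,\ \ T:\bar\tau\Theta}_{\theta_2},\ \
Y.
\]

This chain is nice. For the patterns of $X$, nothing has changed. The
local parameters of the patterns of $C$ occur neither in
$(\bar\sigma,\bar\tau)$ nor in the chain of $Q$, so $\Theta$ avoids
them. By Lemma~\ref{inst-lemma}, these patterns stay principal with the
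same local parameters, which, like their variables, still occur in no
earlier entry. Finally, the inserted entries share with the chain of
$Q$ only parameters of $\bar\sigma\Theta$ and $\bar\tau\Theta$, and
none of these is local to $T$ or to a pattern of $Y$.

Apply Lemma~\ref{cancel-lemma} with $\theta_1$ to the first marked
pair. The entries of the second pair still have equal type vectors, and
their term vectors are now $\bar v\theta_1$ and $\bar t\theta_1$. So we
can apply the lemma again, with $\theta_2$. The result is a nice chain
whose term vectors are those of $X,Z,Y$ instantiated by
$\theta_1\theta_2$, and in which each atom still has an instance of its
declared type. By Prop.~\ref{chain-prop}, the resolvent formed with the
MGU $\theta_1\theta_2$ is nicely typed. Hence so is $Q'$, which differs
from it only by a renaming of variables.
\end{proof}

Induction on the number of steps extends this to derivations.

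\begin{coro}
In a moded derivation for a nicely typed program and a nicely typed
query, every query is nicely typed, and in particular well-typed.
\end{coro}

\begin{example}\label{global-ex}
Let $\ty{Id}$ have type $(u,u)$, with one input and one output. The
query $\ty{Gen}([x]),\ \ty{Id}(x,y)$ is nicely typed with $x:u$ and
$y:u$. In the step with $\ty{Gen}([1])$, the second cancellation has
$\theta_2=\{x/1\}$ and $\Xi=\{u/\ty{Int}\}$. It yields $\ty{Id}(1,y)$
with $y:\ty{Int}$. The type of $y$ has changed, although $y$ has not
been bound.
\end{example}

\section{Discussion}\label{discussion-sec}

We have derived subject reduction from one induction
(Lemma~\ref{lift-lemma}) and one operation on chains
(Lemma~\ref{cancel-lemma}). The saving over~\cite{SFD00} has two
sources.

First, the theorem never requires a principal typing to be
{\em found}. The hypotheses supply principal typings for the clause and
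the query, and those of the resolvent are instances of them.
Lemma~\ref{inst-lemma} is essentially \cite[Lemma~12]{SFD00}, but its
proof needs no simplification rules, termination measure, acyclicity or
maximal supertypes. In particular, we did not use the assumption
of~\cite{SFD00} that above each constructor there is a greatest one, so
Theorem~\ref{main-thm} holds for an arbitrary order on constructors.
That assumption and the algorithm remain relevant to a different
question, namely the existence and computation of principal typings,
which we have not addressed.

Second, in the order (\ref{list-eq}) the conditions on variables and on
parameters take the same form. Lemma~\ref{cancel-lemma} thus does the
work of the lemmas on ordered substitutions
\cite[Lemmas~7, 9 and~14]{SFD00}, for inputs and outputs alike, and the
persistence of nice modes under moded unification comes with it.

Concerning freshness, the side conditions of \cite[Lemma~12]{SFD00}
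correspond to our requirement that $\Theta$ avoid the local parameters.
They are absent from the corollary drawn from it, which is what the
original proof invokes. In Ex.~\ref{escape-ex}, that corollary would
make $x:\ty{String}$ principal for $[x]$ and $\ty{Anylist}$. Likewise,
the original proof instantiates only the types of the variables being
matched, whereas Ex.~\ref{global-ex} shows that $\Xi$ has to be applied
to the rest of the query as well. Both points are natural once a
forgotten parameter is seen as existentially quantified: a pattern
opens it under a new name, and the match supplies the witness. We do
not claim that (F) is the weakest condition that makes this reading
sound.

\end{document}
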